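# On the p-adic Jacquet–Langlands correspondence for Hecke modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chenevier's $p$-adic Jacquet–Langlands correspondence matches overconvergent quaternionic forms of finite slope with overconvergent cusp forms up to semisimplification. We prove that the Hecke modules themselves are isomorphic. In prime discriminant this holds without exception, and in arbitrary discriminant it holds at every non-Eisenstein eigensystem. We make no hypothesis on residual Galois representations or on the smoothness of the eigencurve. The main step is a multiplicity one theorem, which also applies to modular symbols and to Shimura curves.

## 1. Introduction

Finite slope $p$-adic automorphic forms for $\mathrm{GL}_2/\mathbf Q$ have several models: overconvergent modular forms, distribution-valued cohomology of modular or Shimura curves, and functions on definite quaternion algebras. These models are known to carry the same eigensystems. This article shows that they are the same Hecke modules.

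### 1.1. The main result

Fix an odd prime $p$, an integer $N\ge5$ prime to $p$, and a squarefree integer $d$ prime to $Np$. Let $\mathbf T$ be the polynomial $\mathbf Q_p$-algebra on symbols $T_q$ for all primes $q$, and $S_q$ for $q\nmid Np$. For $q\mid Npd$, the symbol $T_q$ stands for the operator usually called $U_q$.

A weight is a continuous character $\kappa:\mathbf Z_p^\times\to\overline{\mathbf Q}_p^\times$. We write $u=u(\kappa)$ for its derivative at $1$. Forms of classical weight $k$ have $\kappa(x)=x^{k-2}$.

Call a divisor $e$ of $d$ *definite* or *indefinite* according to the type of the quaternion algebra $B_e$ of discriminant $e$. Section 2 defines the following $\mathbf T$-modules.

- $S_e(\kappa)$ is the space of $e$-new overconvergent cusp forms of tame level $\Gamma_1(N)\cap\Gamma_0(d)$.
- For definite $e$, $F_e(\kappa)$ is Buzzard's space of overconvergent forms on $B_e^\times$, and $H_e(\kappa)$ is its distribution-valued variant.
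- For indefinite $e$, $H_e(\kappa)=H_e^+(\kappa)\oplus H_e^-(\kappa)$ is the distribution-valued $H^1$ of the curve attached to $B_e$. For $e=1$ this curve is the modular curve.

An eigensystem $\theta:\mathbf T\to\overline{\mathbf Q}_p$ has finite slope if $\theta(T_p)\ne0$. We write $X[\theta]$ for its eigenspace in a module $X$, and $X_\theta$ for its generalized eigenspace. We call $\theta$ *Eisenstein* if its semisimple Galois representation $\rho_\theta$ is reducible. This is a condition in characteristic zero.

**Theorem 1.1.** *Let $\theta$ be a finite slope eigensystem occurring in $S_e(\kappa)$. Assume one of the following.*

1. *$\theta$ is not Eisenstein and, if $e=1$, then $\rho_\theta$ does not come from a classical form of weight one.*
2. *$e$ is prime.*

*Let $X$ be $F_e$ or $H_e$ if $e$ is definite, and $H_e^+$ or $H_e^-$ if $e$ is indefinite. Then the following hold.*

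**a. Multiplicity one.** $\dim X(\kappa)[\theta]=1$.

**b. Comparison.** *$X(\kappa)_\theta\simeq S_e(\kappa)_\theta$ as $\mathbf T$-modules.*

**c. Variation.** *The coherent sheaves defined by $X$ and $S_e$ are Hecke-equivariantly isomorphic on a neighborhood of $\theta$ in the eigencurve.*

For $e>1$, Eisenstein eigensystems occur only when $u\in\{0,-2\}$ (Lemma 6.1). This gives the following corollary.

**Corollary 1.2.** *Let $e$ be definite. If $e$ is prime, or if $u(\kappa)\notin\{0,-2\}$, then the finite slope parts of $F_e(\kappa)$ and $S_e(\kappa)$ are isomorphic $\mathbf T$-modules.*

We do not settle the case of Eisenstein eigensystems in composite discriminant.

### 1.2. The story at smooth points

Suppose that the eigencurve is smooth at $\theta$. Its local ring is then a discrete valuation ring. All our modules are torsion-free of rank one over it, hence free, and the theorem follows. Bellaïche used this argument at decent classical points [Be], and Bergdall and Hansen extended it to Hilbert modular forms [BH].

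Smoothness is proved using the vanishing of an adjoint Selmer group. No such vanishing is available at a general non-classical point, and the eigencurve can be singular there, for instance where old and new components cross. A singular local ring has non-isomorphic torsion-free modules of rank one, which traces cannot distinguish.

### 1.3. The method

The $q$-expansion principle identifies $S_e$ with the dual of its Hecke algebra. It is therefore enough to prove part (a). For $e=1$ we compare $H_1$ with $S_1$ using Hodge–Tate theory at $p$. We then add primes $\ell$ to the discriminant one at a time, and use reduction modulo $\ell$ to show that the multiplicity cannot increase.

The second step follows Ribet's study of multiplicities modulo $p$ [R2, R3]. There the multiplicity can double when Frobenius at $\ell$ is scalar [R3, Ma]. In our setting its eigenvalues have ratio $\ell$ in a field of characteristic zero, so it is never scalar.

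### 1.4. Comparison to other results

Chenevier [Ch] proved that $F_e$ and $S_e$ have the same semisimplification and the same reduced eigencurve, leaving the comparison of the modules open. For modular symbols the corresponding statement is due to Stevens and Bellaïche [Be]. Newton [Ne] gave a geometric form of the correspondence using completed cohomology and bad reduction.

For $e=1$, multiplicity one can also be approached through Emerton's local-global compatibility theorem [Em]. That theorem assumes an irreducible residual representation with restrictions at $p$. Theorem 1.1 has no residual hypotheses.

The two deepest inputs for $e=1$ are theorems of Andreatta–Iovita [AI] and Pan [Pa], recalled in Section 3.2. At critical classical points we use Bellaïche's argument and a theorem of Newton–Thorne [NT].

### 1.5. Organization

Section 2 defines the modules and reduces the theorem to part (a). Sections 3 and 4 treat non-Eisenstein eigensystems with $u\notin\mathbf Z_{\ge0}$. Section 5 treats the remaining weights. Section 6 treats Eisenstein eigensystems and finishes the proof.

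### 1.6. Notations

We work over a sufficiently large finite extension $E\subset\mathbf C_p$ of $\mathbf Q_p$. We write $\varphi_q$ for a geometric Frobenius at $q$, and $\chi_{\rm cyc}$ for the cyclotomic character, whose Sen weight is $1$.

For $q\nmid Npd$, the characteristic polynomial of $\rho_\theta(\varphi_q)$ is $Z^2-\theta(T_q)Z+q\theta(S_q)$. The Sen weights of $\rho_\theta$ are $0$ and $-(u+1)$. Its determinant $\delta$ is odd and unramified outside $Np$, and $\delta(\varphi_q)=q\theta(S_q)$ for all $q\nmid Np$.

## 2. Overconvergent Hecke modules

### 2.1. Coefficients and cohomology

Let $\Delta$ be the monoid of matrices $g=\begin{pmatrix}a&b\\c&d'\end{pmatrix}\in M_2(\mathbf Z_p)$ with $\det g\neq0$, $p\mid c$ and $p\nmid d'$. Let $\mathscr A_\kappa$ be the space of locally analytic functions on $\mathbf Z_p$, with the right action
$$(f|g)(z)=\kappa(cz+d')\,f\!\left(\frac{az+b}{cz+d'}\right).$$
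Let $\mathscr D_\kappa$ be its continuous dual.

Let $\mathscr F_\kappa$ be the space of locally analytic functions on the set of row vectors $p\mathbf Z_p\times\mathbf Z_p^\times$ that are homogeneous of degree $\kappa$. It has the left action $(gf)(v)=f(vg)$.

For $e\mid d$, define a compact open subgroup $K_e\subset(B_e\otimes\mathbf A_f)^\times$ as follows. It is of type $\Gamma_1(N)$ at primes dividing $N$, Iwahori at primes dividing $pd/e$, and maximal elsewhere. It is neat because $N\ge5$. The associated double quotient $Y_e$ is a finite set if $e$ is definite and a curve otherwise. Put
$$H_e(\kappa)=H^{\dim Y_e}(Y_e,\mathscr D_\kappa),\qquad F_e(\kappa)=H^0(Y_e,\mathscr F_\kappa)\quad(e\text{ definite}).$$
The signs in $H^\pm_e$ refer to complex conjugation.

For $q\nmid e$, the operator $T_q$ is the double coset of $\mathrm{diag}(q,1)$. For $\ell\mid e$, the operator $T_\ell$ is translation by a uniformizer of $B_e\otimes\mathbf Q_\ell$. The operator $S_q$ is central translation by $q$. In particular,
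$$T_\ell^2=S_\ell\qquad(\ell\mid e).\tag{2.1}$$

Suppose that $Y_e$ is a curve. By strong approximation, an element of $H^0(Y_e,\mathscr D_\kappa)$ gives translation-invariant distributions on $\mathbf Z_p$. Hence this group is zero, and the same holds at any fixed radius of analyticity. The group $H^2(Y_e,\mathscr D_\kappa)$ is zero for $e=1$. For $e>1$ the action on it away from $p$ factors through the reduced norm, so it carries only Eisenstein eigensystems.

### 2.2. Families

These spaces, and Coleman's spaces $S\subset M$ of overconvergent cusp forms and modular forms, vary in families over weight space [Bu2, Ch, Ha]. Their finite slope parts do not depend on the radius.

Let $\mathscr O$ be the rigid local ring of weight space at $\kappa$. It is a henselian discrete valuation ring, and we choose a uniformizer $s$. For any of these theories $X$, we write $\mathscr X_\theta$ for the stalk at $\theta$ of its family. We assume here that $\theta$ is not Eisenstein if $e>1$ is indefinite. By Section 2.1, $\mathscr X_\theta$ is then finite free over $\mathscr O$, and
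$$\mathscr X_\theta/s\mathscr X_\theta=X(\kappa)_\theta.$$

We define the $e$-new forms in families, by
$$\mathscr S_{e,\theta}=\bigcap_{\ell\mid e}\ker\left(T_\ell^2-S_\ell\mid\mathscr S_\theta\right),\qquad S_e(\kappa)_\theta=\mathscr S_{e,\theta}/s\mathscr S_{e,\theta}.$$
On classical cusp forms this kernel is the usual $e$-new subspace, by Deligne's bound. The submodule $\mathscr S_{e,\theta}$ is saturated, so $S_e(\kappa)_\theta$ embeds in $S(\kappa)_\theta$. A cuspidal eigenform for all of $\mathbf T$ is determined by its eigenvalues and its first Fourier coefficient. Hence
$$\dim S_e(\kappa)[\theta]\le1.\tag{2.2}$$

The next proposition is a version of Chenevier's comparison theorem [Ch].

**Proposition 2.1.** *Let $X$ be as in Theorem 1.1. If $e$ is indefinite, assume that $\theta$ is not Eisenstein. Then $\mathscr X_\theta$ and $\mathscr S_{e,\theta}$ have the same rank over $\mathscr O$ and the same annihilator in $\mathbf T\otimes\mathscr O$.*

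*Proof.* Form the eigenvariety of $X\oplus S_e$. Both sheaves are torsion-free over weight space. So every irreducible component $C$ is a curve, finite over a Fredholm hypersurface, with Zariski-open image in weight space. Hence $C$ has points of classical weight, and near these the classical points of non-critical slope accumulate.

Let $C$ pass through $\theta$. Choose such a point of $C$ lying on no other component. If $e$ is indefinite, choose it non-Eisenstein. This is possible because reducibility is a closed condition that fails at $\theta$.

Take a small neighborhood of this point that is finite over a disc in weight space. By the control theorems and the classical Jacquet–Langlands and Eichler–Shimura isomorphisms, the two sheaves have isomorphic fibers at infinitely many weights of the disc. They therefore have the same rank there. They also have the same annihilator: an operator killing one sheaf kills infinitely many fibers of the other, which is projective over the disc.

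The generic length of a coherent sheaf is constant along $C$, so the ranks agree at $\theta$. Finally, apply the annihilator of either sheaf to the other. The result is a torsion-free coherent sheaf vanishing on an open subset of every component through $\theta$. Its stalk at $\theta$ is zero. ∎

### 2.3. Reduction to multiplicity one

**Proposition 2.2.** *In Theorem 1.1, the inequality $\dim X(\kappa)[\theta]\le1$ implies (a), (b) and (c).*

*Proof.* By Proposition 2.1, $\mathscr X_\theta$ and $\mathscr S_{e,\theta}$ are non-zero faithful modules over the same finite local $\mathscr O$-algebra $\mathscr T$. The reduction of $\mathrm{Hom}_{\mathscr O}(\mathscr X_\theta,\mathscr O)$ modulo the maximal ideal of $\mathscr T$ is dual to $X(\kappa)[\theta]$. By Nakayama's lemma this module is cyclic. Being faithful, it is isomorphic to $\mathscr T$.

The same argument applies to $\mathscr S_{e,\theta}$ by (2.2). Thus
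$$\mathscr X_\theta\simeq\mathrm{Hom}_{\mathscr O}(\mathscr T,\mathscr O)\simeq\mathscr S_{e,\theta}.$$
Reducing modulo $s$ gives (a) and (b). An isomorphism of stalks of coherent sheaves extends to a neighborhood, which gives (c). ∎

**Lemma 2.3.** *If $e$ is definite and $u\notin\mathbf Z_{\ge0}$, then $H_e(\kappa)_\theta\simeq F_e(\kappa)_\theta$ for every finite slope $\theta$.*

*Proof.* Define $\iota:\mathscr D_\kappa\to\mathscr F_\kappa$ by
$$\iota(\mu)(x,y)=\mu\big(z\mapsto\kappa(xz+y)\big).$$
This map is $\Delta$-equivariant. The Taylor coefficients of $\iota(\mu)(x,1)$ at $x=0$ are $\binom uj\mu(z^j)$. The binomial coefficients are non-zero and polynomials are dense in $\mathscr A_\kappa$, so $\iota$ is injective. It therefore induces an injection $H_e(\kappa)_\theta\to F_e(\kappa)_\theta$. The dimensions agree by Proposition 2.1. ∎

## 3. The modular curve

### 3.1. The Galois action

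Let $e$ be indefinite. At a fixed radius of analyticity, the unit ball of the distribution module is an inverse limit of finite $\Delta$-modules [AIS]. These define étale local systems on the canonical model of $Y_e$. So $H=H_e(\kappa)_\theta$ has a continuous action of $G_{\mathbf Q}$ commuting with $\mathbf T$. We normalize it so that the congruence relation is
$$\varphi_q^2-T_q\varphi_q+qS_q=0\qquad(q\nmid Npd).$$
Let $T$ be the image of $\mathbf T\otimes E$ in $\mathrm{End}(H)$. It is an Artinian local ring.

**Lemma 3.1.**

1. *If $\theta$ is not Eisenstein, then $H\simeq\rho_T\otimes_TL$, where $\rho_T:G_{\mathbf Q}\to\mathrm{GL}_2(T)$ lifts $\rho_\theta$ and $L$ is a $T$-module. Moreover $H^+\simeq H^-\simeq L$ and $H[\theta]\simeq\rho_\theta\otimes L[\theta]$.*
2. *If $\rho_\theta=\chi_1\oplus\chi_2$ with $\chi_1\ne\chi_2$, then every simple $T[G_{\mathbf Q}]$-subquotient of $H$ is $\chi_1$ or $\chi_2$.*

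*Proof.* By the congruence relation and Chebotarev's theorem, $t(g)=g+\delta(g)g^{-1}$ lies in $T$ for every $g$. Since these elements are central,
$$t(gh)=t(hg),\qquad t(g)t(h)=t(gh)+\delta(h)t(gh^{-1}).$$
Thus $t$ is a two-dimensional pseudocharacter lifting $\mathrm{tr}\,\rho_\theta$, and its Cayley–Hamilton identity holds on $H$.

By [BC, Theorem 1.4.4], the Cayley–Hamilton quotient of $T[G_{\mathbf Q}]$ is $M_2(T)$ in case (1). In case (2) it is a generalized matrix algebra whose simple modules are $\chi_1$ and $\chi_2$. Morita equivalence and the oddness of $\rho_\theta$ give the remaining assertions. ∎

For non-Eisenstein $\theta$ we set
$$\mu_e=\begin{cases}\dim H_e(\kappa)[\theta]&\text{if $e$ is definite,}\\ \dim H_e^{\pm}(\kappa)[\theta]&\text{if $e$ is indefinite.}\end{cases}$$
In the indefinite case, $H_e(\kappa)[\theta]\simeq\rho_\theta^{\oplus\mu_e}$.

### 3.2. Hodge–Tate theory

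We use the following two theorems.

**Theorem 3.2** (Andreatta–Iovita–Stevens [AIS], Andreatta–Iovita [AI]). *For $u\notin\mathbf Z_{\ge0}$ and any $h\geq 0$, there is a surjective $\mathbf T$-linear map*
$$\Psi:H_1(\kappa)^{\le h}\otimes_E\mathbf C_p\longrightarrow M(\kappa)^{\le h}\otimes_E\mathbf C_p.$$
*It is equivariant for an open subgroup of $G_{\mathbf Q_p}$ once the target is twisted by a character of Sen weight $-(u+1)$.*

The map is constructed in [AIS]. It comes from a morphism of sheaves that is functorial in the tame level, so it commutes with all Hecke correspondences away from $p$. Surjectivity is proved in [AI] over discs of weights on which finitely many factors $u-i$, with $i\in\mathbf Z_{\ge0}$, are invertible.

**Theorem 3.3** (Pan [Pa]). *Let $\rho$ be an absolutely irreducible two-dimensional $p$-adic representation of $G_{\mathbf Q}$ attached to a point of a big Hecke algebra. If $\rho$ is Hodge–Tate at $p$ with weights $0,0$, then it comes from a classical cusp form of weight one.*

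**Proposition 3.4.** *Suppose that $u\notin\mathbf Z_{\ge0}$, and that $\rho_\theta$ is irreducible and does not come from a classical form of weight one. Then $\mu_1\le1$.*

*Proof.* Write $H_1(\kappa)_\theta=\rho_T\otimes_TL$ and $T_C=T\otimes_E\mathbf C_p$. Let $\Theta\in M_2(T_C)$ be the Sen operator of $\rho_T$. The Sen operator of $H_1(\kappa)_\theta$ is $\Theta\otimes1$. Since $\theta$ is not Eisenstein, $M(\kappa)_\theta=S(\kappa)_\theta$. Theorem 3.2 therefore gives a surjection
$$\mathrm{coker}(\Theta+u+1)\otimes_TL\twoheadrightarrow S(\kappa)_\theta\otimes\mathbf C_p.$$

The reduction of $\Theta+u+1$ modulo the maximal ideal of $T_C$ is non-zero. If $u\ne-1$, this holds because it has the eigenvalue $u+1$. If $u=-1$, its vanishing would make $\rho_\theta$ Hodge–Tate with weights $0,0$, contrary to Theorem 3.3.

The cokernel is thus a cyclic $T_C$-module, and we obtain a Hecke-equivariant surjection
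$$L\otimes\mathbf C_p\twoheadrightarrow S(\kappa)_\theta\otimes\mathbf C_p.$$
The two sides have the same dimension by Proposition 2.1, so this is an isomorphism. Now apply (2.2). ∎

## 4. Changing the discriminant

### 4.1. Two exact sequences

**Proposition 4.1.** *Let $\ell$ be a prime dividing $e$. The following hold on finite slope parts.*

1. *If $e$ is definite, there is a $\mathbf T$-linear injection $H_e(\kappa)\to H_{e/\ell}(\kappa)$ on whose image $\varphi_\ell=T_\ell$.*
2. *If $e$ is indefinite, there is a $\mathbf T$-linear map $H_e(\kappa)\to H_{e/\ell}(\kappa)$ on whose kernel $\varphi_\ell=T_\ell$.*

*Proof.* These are Ribet's descriptions of bad reduction [R2, §§3–4], taken with coefficients as in [Ra]. Let $\mathscr V$ be one of the finite local systems of Section 3.1. It is trivialized by a level cover at $p$, so it extends to the models over $\mathbf Z_\ell$ used below.

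(1) The curve $Y_{e/\ell}$ has Iwahori level at $\ell$. It has a semistable model whose geometric special fiber $Y_s$ consists of two copies of a curve $Y'$ of level prime to $\ell$, crossing at the supersingular points. This is due to Deligne and Rapoport for modular curves and to Buzzard [Bu1] for Shimura curves. The supersingular set is $Y_e$. Normalizing $Y_s$ gives an exact sequence
$$H^0(Y',\mathscr V)^{\oplus2}\to H^0(Y_e,\mathscr V)\to H^1(Y_s,\mathscr V).$$
The vanishing cycles sequence embeds the last term in $H^1(Y_{e/\ell},\mathscr V)$. When $e=\ell$ we also use that $\mathscr V$ is tamely ramified along the cusps.

These maps commute with the Hecke operators away from $\ell$. On the image of $H^0(Y_e,\mathscr V)$ we have $T_\ell=-w_\ell$, where $w_\ell$ is the Atkin–Lehner operator. It exchanges the two copies of $Y'$, and acts on $Y_e$ by the quaternionic uniformizer. So $T_\ell$ acts by that uniformizer, as does Frobenius.

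(2) By the theorem of Čerednik and Drinfeld [BoC], $Y_e$ has a semistable model whose geometric special fiber $Y_s$ is a union of projective lines. Its set of nodes is $Y_{e/\ell}$. The vanishing cycles sequence begins
$$0\to H^1(Y_s,\mathscr V)\to H^1(Y_e,\mathscr V)\to H^0(Y_{e/\ell},\mathscr V)(-1).$$
The components are simply connected, so the first term is the cohomology of the dual graph. Frobenius acts on it as the quaternionic uniformizer $T_\ell$.

The last map commutes with the Hecke operators away from $\ell$, and carries $T_\ell$ to $-w_\ell$. Its image is killed by both trace maps to level prime to $\ell$, and on that subspace $-w_\ell=T_\ell$.

All the groups above are finite, so the sequences remain exact in the inverse limit over $\mathscr V$. We then invert $p$. In (1) the first term vanishes in the limit, by Section 2.1. ∎

### 4.2. The induction

**Proposition 4.2.** *Let $\theta$ be a non-Eisenstein eigensystem satisfying (2.1). Then $\mu_e\le\mu_{e/\ell}$ for every prime $\ell\mid e$.*

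*Proof.* Put $a=\theta(T_\ell)$, which is non-zero. Then
$$\det\rho_\theta(\varphi_\ell)=\ell\,\theta(S_\ell)=\ell a^2\ne a^2.$$
So the kernel of $\varphi_\ell-a$ on $\rho_\theta^{\oplus m}$ has dimension at most $m$.

If $e$ is definite, Proposition 4.1(1) embeds $H_e(\kappa)[\theta]$ in the kernel of $\varphi_\ell-a$ on $\rho_\theta^{\oplus\mu_{e/\ell}}$. Hence $\mu_e\le\mu_{e/\ell}$.

If $e$ is indefinite, Proposition 4.1(2) gives a map $\rho_\theta^{\oplus\mu_e}\to H_{e/\ell}(\kappa)[\theta]$ whose kernel is killed by $\varphi_\ell-a$. Its image has dimension at least $2\mu_e-\mu_e$. Again $\mu_e\le\mu_{e/\ell}$. ∎

**Corollary 4.3.** *Theorem 1.1 holds under hypothesis (1) when $u\notin\mathbf Z_{\ge0}$.*

*Proof.* Let $\ell\mid e$. Interpolating local-global compatibility along the $e$-new eigencurve shows that
$$\rho_\theta(\varphi_\ell)\text{ has eigenvalues }\theta(T_\ell)\text{ and }\ell\,\theta(T_\ell).\tag{4.1}$$
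So for $e>1$ the representation $\rho_\theta$ has infinite image, and it does not come from weight one. Propositions 4.2 and 3.4 give $\mu_e\le\mu_1\le1$. Lemma 2.3 covers $F_e$, and Proposition 2.2 completes the proof. ∎

## 5. Integral weights

Assume now that $u\in\mathbf Z_{\ge0}$, and put $k=u+2$.

### 5.1. Theta operators

Define a weight $\kappa'$ and an eigensystem $\theta'$ by
$$\kappa'(x)=\kappa(x)x^{-2u-2},\qquad\theta'(T_q)=q^{-u-1}\theta(T_q),\qquad\theta'(S_q)=q^{-2u-2}\theta(S_q).$$
Then $u(\kappa')=-u-2$ and $\rho_{\theta'}=\rho_\theta\otimes\chi_{\rm cyc}^{k-1}$.

The $(u+1)$-st derivative is surjective on locally analytic functions. Its kernel consists of the locally polynomial functions of degree at most $u$. It intertwines the weight $\kappa$ action with the weight $\kappa'$ action twisted by $\det^{u+1}$. Untwisting by the $p$-adic norm character gives the standard exact sequences [Bu2, Be]
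$$0\to H_e(\kappa')_{\theta'}\to H_e(\kappa)_\theta\to H_e^{\rm cl}(\kappa)_\theta\to0,\tag{5.1}$$
$$0\to F_e^{\rm cl}(\kappa)_\theta\to F_e(\kappa)_\theta\to F_e(\kappa')_{\theta'}\to0.\tag{5.2}$$
If $e$ is indefinite, we assume in (5.1) that $\theta$ is not Eisenstein, and the first map may exchange the signs.

The superscript "cl" denotes classical forms, or classical cohomology, of weight $k$ and character $\kappa(x)x^{-u}$ at $p$. For non-Eisenstein $\theta$, the module $X^{\rm cl}(\kappa)_\theta$ is isomorphic to a space of classical cusp forms. Hence
$$\dim X^{\rm cl}(\kappa)[\theta]\le1.\tag{5.3}$$

If either outer term of (5.1) or (5.2) vanishes, multiplicity one follows from (5.3) or from Corollary 4.3 applied to $\theta'$.

### 5.2. Critical classical points

It remains to treat non-Eisenstein $\theta$ for which both outer terms are non-zero. Then $\rho=\rho_\theta$ comes from a newform $f$ of weight $k$. Slopes are non-negative, and classical slopes are at most $k-1$. So $\theta$ has slope $k-1$ and $\theta'$ has slope zero.

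Let $\mathbf T^0\subset\mathbf T$ be generated by the $S_q$ and by the $T_q$ with $q\nmid Nd$. Let $\theta^0$ be the restriction of $\theta$ to $\mathbf T^0$. Let $\mathscr X$ be the sum of the stalks of $X$ at all eigensystems extending $\theta^0$, and let $R$ be the image of $\mathbf T^0\otimes\mathscr O$ in $\mathrm{End}(\mathscr X)$. By Proposition 2.1, $R$ is a one-dimensional quotient of a local ring of the usual reduced eigencurve.

The next lemma is Bellaïche's argument [Be, Theorem 2.16]. We include it because $f$ may have a character at $p$.

**Lemma 5.1.** *The ring $R$ is a discrete valuation ring.*

*Proof.* Since $\theta$ has slope $k-1$, a finite order twist of $f$ is ordinary. So $\rho|_{G_{\mathbf Q_p}}$ contains a character $\chi_1$ that has finite order on inertia. Since $\theta'$ is ordinary, $\rho|_{G_{\mathbf Q_p}}$ also contains an unramified twist $\chi_2$ of $\chi_{\rm cyc}^{1-k}$. Thus $\rho|_{G_{\mathbf Q_p}}=\chi_1\oplus\chi_2$.

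A tangent vector $R\to E[\epsilon]$ gives a deformation $\tilde\rho$ of $\rho$, one of whose Sen weights is exactly $0$. The eigenvalue $\theta(T_p)$ is simple on $D_{\rm crys}(\rho)$. By the interpolation of crystalline periods [Ki, Li], the period of $\chi_2$ therefore lifts to $D_{\rm crys}(\tilde\rho)$, with Frobenius eigenvalue the image of $T_p$. In particular $\tilde\rho$ determines the tangent vector. So the tangent space embeds in $H^1(\mathbf Q,\mathrm{ad}\,\rho)$.

Write the restriction of this class at $p$ as $(c_{ij})$, with $c_{ij}\in H^1(\mathbf Q_p,\chi_i\chi_j^{-1})$. The lifting of the period says that $c_{12}$ and $c_{22}$ lie in $H^1_f$. The constant Sen weight says that $c_{11}$ is unramified. The remaining group $H^1(\mathbf Q_p,\chi_2\chi_1^{-1})$ is one-dimensional, by the local Euler characteristic formula.

At $q\ne p$ we have $H^0(\mathbf Q_q,\mathrm{ad}\,\rho(1))=0$, because the local components of $f$ are generic. So every class is unramified at $q$. The tangent space thus has dimension at most $1+\dim H^1_f(\mathbf Q,\mathrm{ad}\,\rho)$.

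Newton and Thorne prove that this Selmer group vanishes for every newform of weight at least two that does not have complex multiplication by a subfield of $\mathbf Q(\mu_{p^\infty})$ [NT]. If $f$ has complex multiplication, then $p$ splits in its CM field, because a twist of $f$ is ordinary. So their theorem applies. ∎

**Proposition 5.2.** *Theorem 1.1 holds under hypothesis (1).*

*Proof.* We may assume that we are in the situation above. The module $\mathscr X$ is torsion-free over $R$, hence free of some rank $n$. Let $\pi$ be a uniformizer of $R$, and let $V=X^{\rm cl}(\kappa)_{\theta^0}$.

Let $N_f$ be the prime-to-$p$ conductor of $f$. The space $V$ is the old space of one $p$-stabilization of $f$. It is killed by $\pi$, and its dimension is the number of divisors of $Nd/N_f$.

The rank $n$ is given by the same count at a nearby classical point. There the conductor is a multiple of $N_f$, since inertial types are locally constant and monodromy can only drop under specialization. Hence $n\le\dim V$.

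Because $\mathscr X$ is free over $R$, multiplication by $s/\pi$ induces a $\mathbf T$-linear isomorphism
$$\mathscr X/\pi\mathscr X\simeq(\mathscr X/s\mathscr X)[\pi].$$
Both sides have dimension $n$. In the case of (5.1), the left side surjects onto $V$. In the case of (5.2), $V$ injects into the right side. Since $n\le\dim V$, in either case both sides are isomorphic to $V$.

Taking $\theta$-eigenspaces gives $X(\kappa)[\theta]\simeq V[\theta]$. We conclude by (5.3) and Proposition 2.2. ∎

## 6. Eisenstein eigensystems

### 6.1. The possible weights

Let $e>1$, and let $\theta$ be an Eisenstein eigensystem occurring in $S_e(\kappa)$. Write $\rho_\theta=\chi_1\oplus\chi_2$, where $\chi_1$ and $\chi_2$ have Sen weights $0$ and $-(u+1)$ respectively. Fix a prime $\ell\mid e$. Both characters are unramified at $\ell$, since inertia at $\ell$ has trace $2$ on the whole eigencurve.

**Lemma 6.1.** *We have $u\in\{0,-2\}$. If $u=-2$, then $\chi_2(\varphi_\ell)=\theta(T_\ell)$ and $\chi_1(\varphi_\ell)=\ell\,\theta(T_\ell)$.*

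*Proof.* Class field theory for $\mathbf Q$ gives
$$\log_p\big(\chi_2\chi_1^{-1}(\varphi_\ell)\big)=(u+1)\log_p\ell.$$
Statement (4.1) does not use irreducibility, so $\chi_2\chi_1^{-1}(\varphi_\ell)=\ell^{\pm1}$. Since $\log_p\ell\ne0$, the exponent is $u+1$. ∎

For the rest of the section, $e=\ell$ is prime.

### 6.2. Weight zero

**Proposition 6.2.** *If $u=-2$, then $H_\ell(\kappa)[\theta]$ and $F_\ell(\kappa)[\theta]$ have dimension at most one.*

*Proof.* By Lemma 2.3 it is enough to treat $H_\ell$. Put $H=H_1(\kappa)_\theta\otimes\mathbf C_p$. Let $A\subset\mathrm{End}(H)$ be the $\mathbf C_p$-algebra generated by $\mathbf T$ and by $G_{\mathbf Q}$, acting linearly. By Sen's theorem, $A$ contains the Sen operator $\Theta$.

Let $\varepsilon\in A$ be the projector onto the generalized $\theta(T_\ell)$-eigenspace of $\varphi_\ell$. Let $\varepsilon'\in A$ be the projector onto the generalized $1$-eigenspace of $\Theta$. By Lemma 6.1, both act as $1$ on $\chi_2$ and as $0$ on $\chi_1$. By Lemma 3.1(2), they therefore agree modulo the radical of $A$.

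Such idempotents are conjugate in $A$, and $\mathbf T$ is central in $A$. Hence $\varepsilon H\simeq\varepsilon'H$ as $\mathbf T$-modules.

Theorem 3.2 gives a surjection $\varepsilon'H\to M(\kappa)_\theta\otimes\mathbf C_p$. We claim that the dimensions agree. The two Sen weights are distinct at $\kappa$, so $\varepsilon'H$ is the fiber of a direct summand of the family near $\theta$. Its rank can be computed at a nearby classical weight $k$ that is large enough for the control theorems to apply. There, Faltings's Hodge–Tate decomposition [Fa] identifies the part of Sen weight $1-k$ with the space of all modular forms of weight $k$, compatibly with $\mathbf T$. This proves the claim. Therefore
$$\varepsilon H\simeq M(\kappa)_\theta\otimes\mathbf C_p.$$

By Proposition 4.1(1), $H_\ell(\kappa)[\theta]\otimes\mathbf C_p$ embeds in $(\varepsilon H)[\theta]$. It remains to show that $\dim M(\kappa)[\theta]\le1$.

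An eigenform with vanishing first Fourier coefficient has constant $q$-expansion. If that constant is non-zero, then $\theta(T_\ell)=1$. But $\theta(T_\ell)^2=\theta(S_\ell)$ is $\ell^{-2}$ times a root of unity. So the constant vanishes, and the eigenform is zero. ∎

### 6.3. Weight two

**Proposition 6.3.** *If $u=0$, then $H_\ell(\kappa)[\theta]$ and $F_\ell(\kappa)[\theta]$ have dimension at most one.*

*Proof.* If $\theta$ does not occur in the classical quaternionic forms, apply (5.1), (5.2) and Proposition 6.2.

Suppose that it does occur. Infinite-dimensional automorphic representations of $B_\ell^\times$ have irreducible Galois representations, so $\theta$ comes from a character of the reduced norm. Our level structure forces this character to be unramified everywhere, hence trivial. The classical term is then the line of constant functions.

By (5.1), (5.2) and Proposition 2.1, it suffices to show that $\theta'$ does not occur in $S_\ell(\kappa')$. We have
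$$\rho_{\theta'}=1\oplus\chi_{\rm cyc},\qquad\theta'(T_q)=1\quad\text{for }q\mid Npd/\ell.$$
Suppose that $\theta'$ occurs. Normalize a branch of the cuspidal eigencurve through it. This gives a discrete valuation ring, and an irreducible Galois representation $\rho$ over its fraction field. The branch is ordinary and has trivial tame nebentypus.

We claim that $\rho$ is unramified at every prime $q\mid Nd/\ell$. At nearby classical points, $T_q$ is non-zero and the central character is unramified at $q$. So the local component at $q$ is either unramified or an unramified twist of Steinberg. If the second case held on a dense set, then $qT_q^2=\det\rho(\varphi_q)$ would hold on the whole branch. At $\theta'$ this reads $q=q^{-1}$, which is false. The claim follows.

By Ribet's lemma [R1], $\rho$ has a lattice whose reduction is a non-split extension
$$0\to E(1)\to W\to E\to0,$$
unramified outside $p\ell$. By Kummer theory, its class is a non-zero combination $\alpha[p]+\beta[\ell]$ with $\alpha,\beta\in E$.

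Since the branch is ordinary, $\rho|_{G_{\mathbf Q_p}}$ has an unramified line. Its intersection with the lattice reduces to an unramified line in $W$, which splits the extension at $p$. Applying the valuation and the logarithm to $H^1(\mathbf Q_p,E(1))$ gives $\alpha=0$ and $\beta\log_p\ell=0$. This is a contradiction. ∎

### 6.4. Proofs of the main results

Under hypothesis (1), Theorem 1.1 is Proposition 5.2. Under hypothesis (2), we may therefore assume that $\theta$ is Eisenstein. The theorem then follows from Lemma 6.1 and Propositions 6.2, 6.3 and 2.2.

For Corollary 1.2, Proposition 2.1 shows that the same finite slope eigensystems occur in $F_e(\kappa)$ and $S_e(\kappa)$. By Lemma 6.1, each satisfies one of the hypotheses of Theorem 1.1. Summing the isomorphisms of part (b) gives the result. ∎
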